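# Submodels of Canonical Models and the Range of the Zhou Ordinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a labelled Markov process whose state space is not analytic, logically equivalent states need not be bisimilar. Bisimilarity is reached from logical equivalence by a transfinite refinement, whose length is the *Zhou ordinal* of the process. For separable metrizable state spaces, arbitrarily large countable values were known in ZFC, and uncountable values were known to be consistent. In this paper we determine the possible values in ZFC: they are exactly the ordinals below $(2^{\aleph_0})^+$. More generally, the processes with at most $\kappa$ states realize exactly the ordinals below $\kappa^+$ if there is a non-null set of at most $\kappa$ reals, and only $0$ otherwise. The proofs use a construction that restricts a process to thick sets of states. The same construction gives the least upper bound on the length of the transfinite construction of universal type spaces over separable parameter spaces.

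## Introduction

Labelled Markov processes model reactive systems with probabilistic transitions and possibly continuous state spaces. Their basic behavioural equivalence is *state bisimilarity*, which extends the probabilistic bisimilarity of Larsen and Skou [11]. On analytic state spaces, two states are bisimilar exactly when they satisfy the same formulas of a simple modal logic [4, 18].

Danos, Desharnais, Laviolette and Panangaden [3] showed that on arbitrary measurable spaces the logic characterizes another relation, *event bisimilarity*. Sánchez Terraf [19] proved that the two relations can differ. Zhou [21] described state bisimilarity as the greatest fixed point of an operator $\mathcal O$ on relations, and showed that infinitely many applications of $\mathcal O$ may be needed to reach it from event bisimilarity. The number of applications needed for a process $\mathcal M$ is its *Zhou ordinal* $\mathfrak Z(\mathcal M)$. It measures how badly the logical characterization fails.

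Moroni and Sánchez Terraf [15] studied how large this ordinal can be on separable metrizable spaces. They constructed processes with arbitrarily large countable Zhou ordinals, and proved it consistent with ZFC that an uncountable one occurs. Counting gives the upper bound $\mathfrak c^+$, where $\mathfrak c=2^{\aleph_0}$. This left the supremum undetermined between $\omega_1$ and $\mathfrak c^+$, and it left open whether ZFC proves that any uncountable value occurs.

We settle both questions by restricting a process to thick sets of states. Thickness has a counterpart in the canonical model of Mardare, Cardelli and Larsen [13]. Its states are maximally consistent theories, and the rate of a transition into a definable set is read off the current theory. These rates are countably additive because of the Countable Additivity Rule and the Lindenbaum property, whose role was identified by Goldblatt [5]. Together they ensure that a set of formulas is contained in some state whenever its finite conjunctions all have rate at least $r>0$.

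The work in [13] stays within analytic spaces and uses all maximally consistent theories. Its argument, however, needs only *enough* of them. Two different families can both be large enough, and a theory common to both then gives two logically equivalent states. We show that $\mathcal O$ acts on the common theories by discarding those at which the Lindenbaum property fails. An ordinal can therefore be encoded in the choice of the two families, which is subject to no measurability requirement. The transition function stays fixed.

The results are the following. Here $\operatorname{non}(\mathcal N)$ is the least cardinality of a set of reals that is not Lebesgue null.

- The Zhou ordinals of processes on separable metrizable spaces are exactly the ordinals below $\mathfrak c^+$. Each is attained on a set of reals, with one label and a weakly continuous transition function (Theorem 3.2 and Corollary 3.3).
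- For every infinite cardinal $\kappa$, the Zhou ordinals of processes with at most $\kappa$ states are exactly the ordinals below $\kappa^+$ if $\kappa\ge\operatorname{non}(\mathcal N)$, and only $0$ otherwise. In particular, every ordinal is a Zhou ordinal (Theorem 4.5).
- No logic whose formulas form a set characterizes state bisimilarity on all processes (Corollary 4.2).
- Over a separable metrizable parameter space, the transfinite construction of the universal type space from hierarchies of beliefs stops before $\mathfrak c^+$. No smaller bound works for all such spaces (Theorem 5.1).

**The structure of the paper.** After the preliminaries, Section 1 defines the Zhou ordinal and proves the upper bounds. Section 2 computes the refinement for two submodels of one model. Section 3 treats separable spaces and Section 4 arbitrary ones. Section 5 gives the application to type spaces, and Section 6 discusses related work.

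## Preliminary definitions and notations

This section fixes the notation and collects the facts from measure theory that we need. We work in ZFC.

### Sets and relations

An ordinal is identified with the set of its predecessors. Given a symmetric relation $R$ on $M$, a set $C\subseteq M$ is *$R$-closed* if $s\in C$ and $s\mathrel Rt$ imply $t\in C$. For $\Sigma\subseteq 2^M$, we write $\Sigma(R)$ for the family of $R$-closed members of $\Sigma$.

### Measurable spaces

All measures are finite and countably additive, and $\delta_x$ is the Dirac measure at $x$. Metrizable spaces carry their Borel $\sigma$-algebras, products carry product $\sigma$-algebras, and subsets carry trace $\sigma$-algebras.

We use two consequences of Dynkin's theorem [1, Section 3]. Suppose that $\mathcal P$ is closed under finite intersections, contains the whole space and generates $\Sigma$.

- **(D1)** Two measures that agree on $\mathcal P$ agree on $\Sigma$.
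- **(D2)** If $(\mu_x)$ is a family of measures and $x\mapsto\mu_x(C)$ is measurable for all $C\in\mathcal P$, then it is measurable for all $C\in\Sigma$.

### Thick sets

A subset $H$ of a measure space $(X,\Sigma,\mu)$ is *thick for $\mu$* if every measurable set disjoint from $H$ is null. The set $H$ need not be measurable.

**Lemma 0.1** ([6, Section 17]). *If $H$ is thick for $\mu$, then $\mu_H(B\cap H)=\mu(B)$, for $B\in\Sigma$, defines a measure on $H$.*

Conversely, every measure on $H$ is $\mu_H$ for exactly one such $\mu$, namely its image under the inclusion of $H$ in $X$.

Let $\mathbf C=2^\omega$ be the Cantor group and $\nu$ its coin-tossing measure. Any two atomless Borel probability measures on Polish spaces correspond under a Borel isomorphism [10, Theorem 17.41]. Hence $\operatorname{non}(\mathcal N)$ is also the least size of a non-null subset of $\mathbf C$.

The next lemma is classical. The case $\kappa=\mathfrak c$ of its first part goes back to Luzin and Sierpiński [12].

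**Lemma 0.2.**

1. *If $\operatorname{non}(\mathcal N)\le\kappa\le\mathfrak c$, there are $\kappa$ pairwise disjoint subsets of $\mathbf C$, each thick for $\nu$ and of size at most $\kappa$.*
2. *If a Borel measure on a Polish space has a thick set of size less than $\operatorname{non}(\mathcal N)$, then it is concentrated on a countable set.*

*Proof.* (1) Suppose first that $\kappa=\mathfrak c$. List in order type $\mathfrak c$ all pairs $(F,\xi)$ with $F$ closed, $\nu(F)>0$ and $\xi<\mathfrak c$. Each such $F$ has $\mathfrak c$ points. At the step $(F,\xi)$, put into $H_\xi$ a point of $F$ that has not been used before. The sets $H_\xi$ are disjoint, and they are thick by inner regularity.

Suppose now that $\kappa<\mathfrak c$. Let $D$ be the countable group of finitely supported sequences. Let $G$ be the group generated by $D$ and a non-null set of size $\operatorname{non}(\mathcal N)$. If a Borel set $B$ misses $G$, then so does the tail event $B+D$. This event cannot have measure $1$, since $G$ is not null, so it has measure $0$. Thus $G$ is thick. Since $|G|\le\kappa<\mathfrak c$, it has $\mathfrak c$ cosets, and these are thick by translation invariance.

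(2) Otherwise, remove the atoms and normalize. The given set is still thick for the resulting atomless measure. A Borel isomorphism carries it to a non-null subset of $\mathbf C$ of size less than $\operatorname{non}(\mathcal N)$, which is impossible. ∎

## 1. Markov processes and the Zhou ordinal

In this section we recall the two equivalences and the refinement that leads from one to the other. The set $\mathcal A$ of labels is countable.

**Definition 1.1** (Markov processes). A *process* is a triple $\mathcal M=(M,\Sigma,\theta)$, where $(M,\Sigma)$ is a measurable space and $\theta_a(s)$ is a measure on it for each $a\in\mathcal A$ and $s\in M$. The map $s\mapsto\theta_a(s)(C)$ must be measurable for each $C\in\Sigma$. The process is a *labelled Markov process* (LMP) if $\theta_a(s)(M)\le1$ for all $a$ and $s$.

Our upper bounds hold for all processes, including the rate-valued ones of [13]. All our examples are LMPs with one label. For these we omit the label and call $\theta(s)(M)$ the *mass* of $s$.

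Formulas are given by
$$\phi::=\top\mid\neg\phi\mid\phi\wedge\phi\mid L^a_r\phi\qquad(a\in\mathcal A,\ r\in\mathbb Q_{\ge0}).$$
The Boolean connectives have their usual meaning, and $s\models L^a_r\phi$ iff $\theta_a(s)(\llbracket\phi\rrbracket)\ge r$. Here $\llbracket\phi\rrbracket$ is the set of states satisfying $\phi$, which is measurable by induction on $\phi$. The *theory* of a state is the set of formulas that it satisfies.

We write $s\sim_e t$ if $s$ and $t$ have the same theory. By [3], this relation is event bisimilarity. The logic used there has no negation, but it induces the same equivalence by (D1).

**Definition 1.2** (State bisimilarity). For a symmetric relation $R$ on $M$, let
$$\mathcal O(R)=\{(s,t)\mid\theta_a(s)(C)=\theta_a(t)(C)\text{ for all }a\in\mathcal A,\ C\in\Sigma(R)\}.$$
The relation $R$ is a *state bisimulation* if $R\subseteq\mathcal O(R)$. *State bisimilarity*, written $\sim_s$, is the union of all state bisimulations.

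Define equivalence relations $R_\beta$ by
$$R_0={\sim_e},\qquad R_{\beta+1}=\mathcal O(R_\beta),\qquad R_\lambda=\bigcap_{\beta<\lambda}R_\beta\quad(\lambda\text{ a limit}).$$

**Lemma 1.3.** *The sequence $(R_\beta)$ is decreasing, and $R_\beta=R_{\beta+1}$ iff $R_\beta={\sim_s}$.*

*Proof.* The operator $\mathcal O$ is monotone. Each $\llbracket\phi\rrbracket$ belongs to $\Sigma(R_0)$, so states related by $R_1$ satisfy the same formulas $L^a_r\phi$, and hence the same formulas. Thus $R_1\subseteq R_0$, and the sequence decreases.

If $R$ is a state bisimulation, induction on $\phi$ shows that each $\llbracket\phi\rrbracket$ is $R$-closed. Hence $R\subseteq R_0$, and monotonicity gives $R\subseteq R_\beta$ for all $\beta$. So ${\sim_s}\subseteq R_{\beta+1}\subseteq R_\beta$, which proves one implication. Conversely, if $R_\beta=R_{\beta+1}$, then $R_\beta$ is itself a state bisimulation. ∎

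**Definition 1.4** ([15, 21]). The *Zhou ordinal* $\mathfrak Z(\mathcal M)$ is the least $\beta$ such that $R_\beta={\sim_s}$.

The number of states restricts this ordinal in two ways. We shall see that it imposes no other restriction.

**Lemma 1.5.** *Let $\mathcal M$ have at most $\kappa$ states, where $\kappa$ is infinite.*

1. $\mathfrak Z(\mathcal M)<\kappa^+$.
2. *If $\kappa<\operatorname{non}(\mathcal N)$, then $\mathfrak Z(\mathcal M)=0$.*

*Proof.* (1) The sets $R_\beta\setminus R_{\beta+1}$, for $\beta<\mathfrak Z(\mathcal M)$, are nonempty disjoint subsets of $M\times M$.

(2) The map sending a state to its theory is a measurable map into a copy of $\mathbf C$. Its range is thick for the image of $\theta_a(s)$. By Lemma 0.2(2), $\theta_a(s)$ is concentrated on countably many $R_0$-classes.

Each class is the intersection of a decreasing sequence of sets $\llbracket\phi\rrbracket$, so logically equivalent states give it the same measure. Summing over classes, they agree on every member of $\Sigma(R_0)$. Hence $R_0=R_1$. ∎

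## 2. Submodels with the Lindenbaum property

In this section we define the restriction of a process to a thick set, and we use it to compute the relations $R_\beta$.

**Definition 2.1.** Let $\mathcal M=(M,\Sigma,\theta)$ be a process. A set $U\subseteq M$ has the *Lindenbaum property at $s$* if it is thick for $\theta_a(s)$ for every $a$. It is a *Lindenbaum set* if it has this property at each of its own points.

Call $\mathcal M$ *descriptive* if distinct states have distinct theories and the sets $\llbracket\phi\rrbracket$ generate $\Sigma$. The canonical model of [13] is descriptive. In a descriptive process we can regard $U$ as a family of theories. The next lemma shows that Definition 2.1 is then the condition used in [13] to prove countable additivity.

**Lemma 2.2.** *Let $\mathcal M$ be descriptive. Then $U$ has the Lindenbaum property at $s$ iff the following holds for all $a$, all rational $r>0$ and all sets $\Phi$ of formulas: if $s\models L^a_r\psi$ for every finite conjunction $\psi$ of members of $\Phi$, then some state of $U$ satisfies $\Phi$.*

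*Proof.* For such a set $\Phi$, the states satisfying $\Phi$ form a set of $\theta_a(s)$-measure at least $r$, by continuity from above. Every thick set meets it.

Conversely, let $\theta_a(s)(B)>r>0$ with $r$ rational. The definable sets form a field that generates $\Sigma$. By Carathéodory's construction, $M\setminus B$ is covered by sets $\llbracket\phi_n\rrbracket$ whose measures sum to at most $\theta_a(s)(M)-r$. The condition applies to $\Phi=\{\neg\phi_n\mid n\in\mathbb N\}$ and gives a state in $U\cap B$. ∎

For a Lindenbaum set $T$, define the *submodel* $\mathcal M|T$ on $T$ by
$$\theta^T_a(s)(B\cap T)=\theta_a(s)(B)\qquad(s\in T,\ B\in\Sigma).$$

**Lemma 2.3** (Truth Lemma). *For any process $\mathcal M$ and any Lindenbaum set $T$, the submodel $\mathcal M|T$ is a process. Each $s\in T$ has the same theory in $\mathcal M|T$ as in $\mathcal M$.*

*Proof.* By Lemma 0.1, $\theta^T_a(s)$ is a measure. The map $s\mapsto\theta^T_a(s)(B\cap T)$ is the restriction of a measurable map. An induction on $\phi$ gives $\llbracket\phi\rrbracket_{\mathcal M|T}=\llbracket\phi\rrbracket_{\mathcal M}\cap T$, where the modal case is the definition of $\theta^T$. ∎

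Given Lindenbaum sets $T_0$ and $T_1$, form the disjoint union $\mathcal M|T_0\uplus\mathcal M|T_1$. Its states are the pairs $(s,i)$ with $s\in T_i$, and the transitions from $(s,i)$ stay in the $i$-th summand. Its measurable sets are
$$[B_0,B_1]=\big((B_0\cap T_0)\times\{0\}\big)\cup\big((B_1\cap T_1)\times\{1\}\big),\qquad B_0,B_1\in\Sigma.$$
For $V\subseteq T_0\cap T_1$, let $E(V)$ be the equivalence relation whose only nontrivial classes are the pairs $\{(s,0),(s,1)\}$ with $s\in V$.

**Theorem 2.4** (Pruning). *Let $T_0,T_1$ be Lindenbaum sets of a descriptive process $\mathcal M$. Put $V_0=T_0\cap T_1$, take intersections at limit ordinals, and let*
$$V_{\beta+1}=\{s\in V_0\mid V_\beta\text{ has the Lindenbaum property at }s\}.$$
*Then $R_\beta=E(V_\beta)$ in $\mathcal M|T_0\uplus\mathcal M|T_1$, for every $\beta$.*

*Proof.* We use induction on $\beta$. By the Truth Lemma, $(s,i)$ has the theory of $s$. Since theories determine the states of $\mathcal M$, we get $R_0=E(V_0)$. The limit case is immediate.

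Suppose that $R_\beta=E(V_\beta)$. Since $R_{\beta+1}\subseteq R_0$, only the pairs $(s,0),(s,1)$ with $s\in V_0$ need to be examined. A set $[B_0,B_1]$ is $R_\beta$-closed iff $B_0\mathbin\triangle B_1$ misses $V_\beta$. The state $(s,i)$ gives this set the measure $\theta_a(s)(B_i)$.

If $V_\beta$ has the Lindenbaum property at $s$, then $B_0\mathbin\triangle B_1$ is $\theta_a(s)$-null for every closed set $[B_0,B_1]$. The two states are then related by $R_{\beta+1}$. Otherwise there are $a$ and $B\in\Sigma$ with $B\cap V_\beta=\emptyset$ and $\theta_a(s)(B)>0$. The set $[B,\emptyset]$ is closed, and the two states give it different measures. ∎

## 3. Processes on separable spaces

In this section we construct two Lindenbaum sets whose intersection takes a prescribed number of steps to prune. We describe them over an arbitrary probability space, since Section 4 uses them again.

### The construction of two trees

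Let $(Y,\mu)$ be a probability space with measurable singletons. Let $Y^+=\biguplus_{n\ge1}Y^n$ be the space of nonempty finite words over $Y$. For $u\in Y^+$, let $\mu_u$ be the image of $\mu$ under $y\mapsto uy$. This measure is concentrated on the measurable set $uY$. By Fubini's theorem, $u\mapsto\mu_u(B)$ is measurable for each measurable $B$.

Fix an ordinal $\alpha$. Suppose that
$$K_0,\qquad K_1,\qquad H_\xi\quad(\xi<\alpha)$$
are pairwise disjoint subsets of $Y$, all thick for $\mu$.

Let $U$ be the set of words $y_1\cdots y_n\in Y^+$ such that $y_j\in H_{\xi_j}$ for some ordinals $\xi_1>\dots>\xi_n$. The *rank* of such a word is $\rho(y_1\cdots y_n)=\xi_n$. Every $\xi<\alpha$ is the rank of some word. Put
$$U_\beta=\{u\in U\mid\rho(u)\ge\beta\}.$$
For $i=0,1$, let $T_i$ be the set of nonempty words $uv$, where $u$ is empty or in $U$, and $v$ is a possibly empty word over $K_i$.

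**Lemma 3.1.**

1. *$T_0\cap T_1=U$, and $T_i$ is thick for $\mu_u$ whenever $u\in T_i$.*
2. *For $u\in U$, the set $U_\beta$ is thick for $\mu_u$ iff $u\in U_{\beta+1}$.*

*Proof.* If $H$ is thick for $\mu$, then $uH$ is thick for $\mu_u$. Indeed, if a measurable set $B$ misses $uH$, then its section $\{y\mid uy\in B\}$ misses $H$ and is null.

(1) Both sets contain $U$, and every word of $T_i\setminus U$ ends with a letter of $K_i$. This gives the first claim. The second holds because $uK_i\subseteq T_i$ for $u\in T_i$.

(2) We have
$$\{y\mid uy\in U_\beta\}=\bigcup_{\beta\le\xi<\rho(u)}H_\xi.$$
If $\rho(u)>\beta$, this set contains the thick set $H_\beta$. Otherwise it is empty, so $U_\beta$ misses the set $uY$ of measure $1$. ∎

### The realization of an ordinal

Take $(Y,\mu)=(\mathbf C,\nu)$. Each $\mathbf C^n$ is homeomorphic to the Cantor set. By placing these spaces in disjoint open intervals, we obtain a topological embedding
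$$e:\mathbf C^+\to(1/2,1).$$
Let $\mathcal T$ be the one-label LMP on $\mathbf C^+$ given by
$$\theta(u)=e(u)\,\nu_u.$$
The sets $\llbracket L_r\top\rrbracket=\{u\mid e(u)\ge r\}$ separate points and generate the Borel sets. Hence $\mathcal T$ is descriptive. This one process serves for all the ordinals in the next theorem.

**Theorem 3.2.** *Let $\operatorname{non}(\mathcal N)\le\kappa\le\mathfrak c$ and $\alpha<\kappa^+$. There is a one-label LMP with Zhou ordinal $\alpha$ whose state space is a set of at most $\kappa$ reals and whose transition function is weakly continuous.*

*Proof.* Since $|\alpha|\le\kappa$, Lemma 0.2(1) provides the sets $K_0$, $K_1$ and $H_\xi$, each of size at most $\kappa$. By Lemma 3.1(1), $T_0$ and $T_1$ are Lindenbaum sets of $\mathcal T$. Let
$$\mathcal M=\mathcal T|T_0\uplus\mathcal T|T_1.$$
It has at most $\kappa$ states, and $(u,i)\mapsto e(u)+i$ embeds its state space in $\mathbb R$.

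By Lemma 3.1 and induction, the sets $V_\beta$ of Theorem 2.4 are the sets $U_\beta$. Therefore $R_\beta=E(U_\beta)$. Since $U_\beta\ne U_{\beta+1}$ exactly when $\beta<\alpha$, we obtain $\mathfrak Z(\mathcal M)=\alpha$.

Finally, the integral of a bounded continuous function $f$ against the transition measure of $(u,i)$ is
$$e(u)\int_{K_i}f(uy,i)\,d\nu_{K_i}(y).$$
This is continuous in $u\in T_i$ by dominated convergence. ∎

A separable metrizable space has at most $\mathfrak c$ points. Lemma 1.5(1) and the case $\kappa=\mathfrak c$ of the theorem thus solve the problem studied in [15].

**Corollary 3.3.** *An ordinal is the Zhou ordinal of an LMP on a separable metrizable space iff it is less than $\mathfrak c^+$.*

## 4. Processes on arbitrary measurable spaces

In this section we remove the restriction $\kappa\le\mathfrak c$. There are at most $\mathfrak c$ theories, so formulas can no longer identify the letters of a word. We therefore build a large alphabet whose letters are distinguished by state bisimilarity. The two trees over this alphabet give a lower bound on the Zhou ordinal, which we then cut down to an exact value.

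### The construction of the alphabet

**Lemma 4.1.** *For every cardinal $\kappa\ge\mathfrak c$ there is a one-label LMP $\mathcal Y=(Y,\Sigma,\theta)$ with the following properties.*

1. *$|Y|=\kappa$, singletons are measurable, and all masses lie in $(1/2,1)$.*
2. *State bisimilarity on $\mathcal Y$ is the identity.*
3. *Some probability measure $\mu$ on $Y$ has $\kappa$ pairwise disjoint thick sets.*

*Proof.* **Measures on ordinals.** Give $\kappa$ the $\sigma$-algebra generated by its initial segments $\gamma\le\kappa$. For $0<\beta<\kappa$ we choose a probability measure $\pi_\beta$ on $\kappa$ such that
$$\pi_\beta(\gamma)=1\quad\text{iff}\quad\gamma\ge\beta.\tag{$*$}$$

- If $\beta$ is a successor, take the Dirac measure at its predecessor.
- If $\beta$ has cofinality $\omega$, take $\sum_{n\ge1}2^{-n}\delta_{\beta_n}$ for a sequence $(\beta_n)$ cofinal in $\beta$.
- If $\beta$ has uncountable cofinality, every measurable set either contains or misses an interval $[\xi,\beta)$ with $\xi<\beta$, because such sets form a $\sigma$-algebra. Give the set measure $1$ in the first case and $0$ in the second. This is countably additive, since a countable intersection of such intervals contains another one.

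Put also $\pi_0=\delta_0$.

**The state space.** Fix disjoint sets $Q_0,Q_1\subseteq\mathbf C$ that are thick for $\nu$. Let $Y=\kappa\times\mathbf C^+$, and call $\kappa\times\{u\}$ the *column* of $u$. Let $\Sigma$ be generated by the family $\mathcal P$ of the following sets, where $B\subseteq\mathbf C^+$ is Borel:

- (a) $\kappa\times B$;
- (b) $\gamma\times(B\cap uQ_i)$, for $\gamma\le\kappa$, $u\in\mathbf C^+$ and $i\in\{0,1\}$;
- (c) all subsets of a single column.

The sets $uQ_i$ are pairwise disjoint, so $\mathcal P$ is closed under finite intersections. It contains $Y$ and all singletons.

**The transitions.** Given a state $(\beta,u)$, put $i=0$ if $\beta=0$, and $i=1$ otherwise. Equip $\kappa\times Q_i$ with the completion of $\pi_\beta\otimes\nu_{Q_i}$, and map it into $Y$ by $(\xi,y)\mapsto(\xi,uy)$. Sets of kinds (a) and (b) have measurable rectangles as preimages. Sets of kind (c) have null preimages. The map is therefore measurable, and we let $\theta(\beta,u)$ be $e(u)$ times the image measure.

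For $C\in\mathcal P$, consider the function $(\beta,u)\mapsto\theta(\beta,u)(C)$. In case (a) it is $e(u)\nu_u(B)$, a Borel function of $u$. In case (b) it vanishes outside one column, and every such function is measurable by (c). In case (c) it is zero. By (D2), $\mathcal Y$ is an LMP, and it satisfies (1).

**Proof of (2).** Bisimilar states have the same mass, so they lie in the same column. We prove by induction on $\beta$ that each state $(\beta,u)$ is bisimilar only to itself.

The set $\kappa\times uQ_0$ is a measurable union of columns, so it is $\sim_s$-closed. In the column of $u$, only $(0,u)$ gives it positive measure. This settles the case $\beta=0$.

Let $\beta>0$. By the inductive hypothesis, $(\beta,u)$ can be bisimilar to $(\xi,u)$ only if $\xi\ge\beta$, and the measurable set $\beta\times uQ_1$ is $\sim_s$-closed. For $\xi\ge\beta$, the state $(\xi,u)$ gives this set the measure $e(u)\pi_\xi(\beta)$. By $(*)$, this equals $e(u)$ iff $\xi=\beta$.

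**Proof of (3).** For $\beta<\kappa$, map $\mathbf C^2$ into $Y$ by $u\mapsto(\beta,u)$. The preimage of $\kappa\times B$ is $B\cap\mathbf C^2$, and sets of kinds (b) and (c) have $\nu\otimes\nu$-null preimages. Hence the completion of $\nu\otimes\nu$ has an image measure on $Y$, whose values on $\mathcal P$ do not depend on $\beta$. By (D1), all these images are one measure $\mu$.

A measurable set that misses $\{\beta\}\times\mathbf C^+$ has empty preimage under the $\beta$-th map, so it is $\mu$-null. Thus the $\kappa$ sets $\{\beta\}\times\mathbf C^+$ are thick for $\mu$. ∎

This lemma already rules out any repair of the logical characterization by enriching the language.

**Corollary 4.2.** *Let $\mathcal L$ be any set of formulas, with any satisfaction relation. There is an LMP on which equivalence with respect to $\mathcal L$ differs from state bisimilarity.*

*Proof.* Equivalence with respect to $\mathcal L$ has at most $2^{|\mathcal L|}$ classes. Apply Lemma 4.1 with a larger $\kappa$. ∎

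### Long refinements and their truncation

**Lemma 4.3.** *For $\kappa\ge\mathfrak c$ and $\alpha<\kappa^+$, there is a one-label LMP $\mathcal M$ with $\kappa$ states, masses in $(1/4,1)$, and $\mathfrak Z(\mathcal M)\ge\alpha$.*

*Proof.* Take $\mathcal Y$ and $\mu$ from Lemma 4.1, and construct $U,T_0,T_1\subseteq Y^+$ as in Section 3. Extend $\mathcal Y$ to a process on the disjoint union $Y\uplus Y^+$ by
$$\theta(u)=\tfrac14\mu_u+\sum_{j=1}^n2^{-j-2}\delta_{y_j}\qquad(u=y_1\cdots y_n).$$
The first term is a measure on $Y^+$ and the second is a measure on $Y$. Words have masses in $(1/4,1/2)$. The second term determines $u$, by the uniqueness of finite binary expansions.

By Lemma 3.1(1), $Y\uplus T_0$ and $Y\uplus T_1$ are Lindenbaum sets. Glue the two submodels along their common part $Y$. This gives a process $\mathcal M$ on
$$Y\uplus(T_0\times\{0\})\uplus(T_1\times\{1\}).$$

**If $u\in U_\beta$, then $(u,0)\mathrel{R_\beta}(u,1)$.** For $\beta=0$ this follows from the Truth Lemma, and the limit case is immediate. Let $u\in U_{\beta+1}$, and let $A\uplus[B_0,B_1]$ be measurable and $R_\beta$-closed, with $A\subseteq Y$. By the inductive hypothesis, $B_0\mathbin\triangle B_1$ misses $U_\beta$. It is therefore $\mu_u$-null, by Lemma 3.1(2). The two states also agree on $A$, so they are related by $R_{\beta+1}$.

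**For no $u\in U$ is $(u,0)\sim_s(u,1)$.** The masses show that $Y$ is $\sim_s$-closed. The restriction of $\sim_s$ to $Y$ is then a state bisimulation of $\mathcal Y$, so it is the identity. Thus the singletons of $Y$ are closed, and $(u,i)\sim_s(v,j)$ implies $u=v$.

Suppose that $u\in U$ has least rank among the words with $(u,0)\sim_s(u,1)$. All words of $uY\cap U$ have smaller rank, so $[uY,\emptyset]$ is $\sim_s$-closed. But $(u,0)$ gives this set measure $1/4$ and $(u,1)$ gives it measure $0$, a contradiction.

For $\beta<\alpha$ the set $U_\beta$ is nonempty. The two claims then give $R_\beta\ne{\sim_s}$. ∎

**Lemma 4.4** (Truncation). *Let $\mathcal M=(M,\Sigma,\theta)$ be a one-label LMP with masses in $(1/4,1)$, and let $\lambda<\mathfrak Z(\mathcal M)$ be an infinite limit ordinal. For each $n<\omega$ there is a one-label LMP with $|M|$ states and Zhou ordinal $\lambda+n$.*

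*Proof.* **The case $n=0$.** The increasing union $\mathcal F=\bigcup_{\beta<\lambda}\Sigma(R_\beta)$ is a field. Let $\Sigma'$ be the $\sigma$-algebra that it generates. For $C\in\Sigma(R_\beta)$, the function $s\mapsto\theta(s)(C)$ is $\Sigma$-measurable and constant on $R_{\beta+1}$-classes. It is therefore $\Sigma(R_{\beta+1})$-measurable. By (D2), restricting the transition measures to $\Sigma'$ gives an LMP $\mathcal M'$ on $(M,\Sigma')$.

Let $(R'_\beta)$ be its refinement sequence. Formulas define the same sets in the two processes, and $\Sigma'(R_\beta)=\Sigma(R_\beta)$ for $\beta<\lambda$. By induction, $R'_\beta=R_\beta$ for $\beta\le\lambda$.

If $s\mathrel{R_\lambda}t$, then $\theta(s)$ and $\theta(t)$ agree on $\mathcal F$, and hence on $\Sigma'$ by (D1). So $R'_{\lambda+1}=R'_\lambda$, and $\mathfrak Z(\mathcal M')=\lambda$.

**The case $n>0$.** Choose $(s,t)\in R_\lambda\setminus R_{\lambda+1}$ in $\mathcal M$. Add the following disjoint layers to $\mathcal M'$.

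- A copy $\widehat M=\{\hat x\mid x\in M\}$ of $M$, with the *original* $\sigma$-algebra $\Sigma$. The transition measure of $\hat x$ is $\frac14\theta(x)$, placed on $(M,\Sigma')$.
- A discrete layer $\{s_1,t_1\}$. The transition measures are $\frac1{16}\theta(s)$ and $\frac1{16}\theta(t)$, placed on $\widehat M$.
- Discrete layers $\{s_j,t_j\}$ for $2\le j\le n$. The transition measures are $16^{-j}\delta_{s_{j-1}}$ and $16^{-j}\delta_{t_{j-1}}$.

States in different layers have different masses. So at every stage, a set is closed iff its part in each layer is closed.

On $M$, the relation at stage $\beta$ is still $R'_\beta$. On $\widehat M$ it is a copy of $R'_\beta$, since the transitions of $\hat x$ are a fixed multiple of those of $x$.

It follows that $s_1$ and $t_1$ are related at stage $\beta+1$ iff $\theta(s)$ and $\theta(t)$ agree on $\Sigma(R'_\beta)$. This holds for $\beta<\lambda$ and fails for $\beta=\lambda$. So $s_1$ and $t_1$ are first separated at stage $\lambda+1$.

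For $j\ge2$, the states $s_j$ and $t_j$ are related at stage $\beta+1$ iff $s_{j-1}$ and $t_{j-1}$ are related at stage $\beta$. They are thus first separated at stage $\lambda+j$. The Zhou ordinal is $\lambda+n$. ∎

We can now determine the range for every cardinality.

**Theorem 4.5** (Range of the Zhou ordinal). *Let $\kappa$ be an infinite cardinal. The set of Zhou ordinals of processes with at most $\kappa$ states is*
$$\begin{cases}\{0\}&\text{if }\kappa<\operatorname{non}(\mathcal N),\\ \{\alpha\mid\alpha<\kappa^+\}&\text{if }\kappa\ge\operatorname{non}(\mathcal N).\end{cases}$$
*Each value is attained by an LMP with one label.*

*Proof.* Lemma 1.5 excludes all other values, and a one-state process has Zhou ordinal $0$. Theorem 3.2 covers the case $\operatorname{non}(\mathcal N)\le\kappa\le\mathfrak c$. It also covers the finite ordinals when $\kappa>\mathfrak c$.

If $\kappa>\mathfrak c$ and $\alpha<\kappa^+$ is infinite, write $\alpha=\lambda+n$ with $\lambda$ a limit. Apply Lemma 4.3 to $\lambda+1$, and then Lemma 4.4. ∎

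## 5. From bisimulation to hierarchies of beliefs

In this section we show that the same pruning occurs in the theory of Harsanyi type spaces.

Let $\Delta(X)$ be the space of probability measures on $X$, with the $\sigma$-algebra generated by the evaluation maps. Consider two players who are uncertain about a parameter in a measurable space $\Theta$ and about each other's beliefs. The beliefs of either player are described by the final sequence of the functor $F(X)=\Delta(\Theta\times X)$:
$$W_0(\Theta)=\{*\},\qquad W_{\beta+1}(\Theta)=\Delta(\Theta\times W_\beta(\Theta)),\qquad W_\lambda(\Theta)=\varprojlim_{\beta<\lambda}W_\beta(\Theta).$$
The connecting maps $w_\beta:W_{\beta+1}(\Theta)\to W_\beta(\Theta)$ satisfy $w_{\beta+1}=F(w_\beta)$. At a limit $\lambda$, the map $w_\lambda$ sends a measure to the family of its marginals. The space $W_\omega(\Theta)$ consists of the coherent hierarchies of beliefs.

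If $w_\beta$ is an isomorphism, so are all later connecting maps. The space $W_\beta(\Theta)$ is then the final $F$-coalgebra, that is, the universal space of types of a player. Let $\ell(\Theta)$ be the least such $\beta$.

For a Polish space $P$, the spaces $W_\beta(P)$ are standard Borel, and Kolmogorov's extension theorem gives $\ell(P)\le\omega$. This is the classical construction of Mertens and Zamir [14] and Brandenburger and Dekel [2]. Heifetz and Samet showed that a universal type space exists without topological assumptions [7], but that a coherent hierarchy need not be a type [8]. The construction may therefore have to continue past $\omega$; see also Viglizzo [20].

**Theorem 5.1.** *If $\Theta$ is separable and metrizable, then $\ell(\Theta)<\mathfrak c^+$. For every $\alpha<\mathfrak c^+$ there is a set $\Theta\subseteq\mathbb R$ with $\ell(\Theta)\ge\alpha$.*

*Proof.* Embed $\Theta$ in a Polish space $P$. For $H\subseteq X$, Lemma 0.1 and its converse identify $\Delta(H)$ with the subspace of $\Delta(X)$ consisting of the measures for which $H$ is thick. By induction, $W_\beta(\Theta)$ is a subspace of $W_\beta(P)$, compatibly with the connecting maps, and
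$$W_{\beta+1}(\Theta)=\{\mu\in W_{\beta+1}(P)\mid\Theta\times W_\beta(\Theta)\text{ is thick for }\mu\}.\tag{$**$}$$
At a limit $\lambda$, a point of $W_\lambda(P)$ belongs to $W_\lambda(\Theta)$ iff each of its projections belongs to the corresponding $W_\beta(\Theta)$.

For $\beta\ge\omega$, identify $W_\beta(P)$ with $W_\omega(P)$. The spaces $W_\beta(\Theta)$ then form a decreasing chain of subspaces of a space with at most $\mathfrak c$ points, and the maps $w_\beta$ are the inclusions. The chain becomes constant before $\mathfrak c^+$.

For the second claim, assume that $\alpha>\omega$. Let $P=\mathbf C^+$, and let $\Theta$ be the set $U$ from the proof of Theorem 3.2 with $\kappa=\mathfrak c$. It embeds in $\mathbb R$ by $e$.

Define measurable maps $h_\beta:P\to W_\beta(P)$ as follows. The map $h_0$ is constant. The measure $h_{\beta+1}(u)$ is the image of $\nu_u$ under
$$g_\beta:P\to P\times W_\beta(P),\qquad g_\beta(v)=(v,h_\beta(v)).$$
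These maps commute with the connecting maps, which defines them at limits. Under our identification, $h_\beta=h_\omega$ for $\beta\ge\omega$. We claim that
$$\{u\in U\mid h_\beta(u)\in W_\beta(\Theta)\}=U_\beta.$$

The cases of $0$ and of limits are immediate. For the successor case, note that $g_\beta$ is a Borel injection between standard Borel spaces. It therefore maps Borel sets to Borel sets [10, Corollary 15.2]. Consequently a set $Z$ is thick for $h_{\beta+1}(u)$ iff $g_\beta^{-1}(Z)$ is thick for $\nu_u$. By the inductive hypothesis,
$$g_\beta^{-1}(\Theta\times W_\beta(\Theta))=U_\beta.$$
The claim for $\beta+1$ now follows from $(**)$ and Lemma 3.1(2).

For $\omega\le\beta<\alpha$, take $u\in U$ of rank $\beta$. Then $h_\omega(u)$ lies in $W_\beta(\Theta)\setminus W_{\beta+1}(\Theta)$, so $w_\beta$ is not an isomorphism. In particular $w_\omega$ is not one, and hence neither is any $w_n$ with $n<\omega$. Thus $\ell(\Theta)\ge\alpha$. ∎

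## 6. Conclusions and related works

We have determined in ZFC which ordinals can separate logical equivalence from state bisimilarity, both on separable metrizable spaces and in each infinite cardinality. In the separable case, every example is the union of two submodels of one Polish process, on which the logical characterization holds.

The closest earlier work is that of Moroni and Sánchez Terraf [15]. Corollary 3.3 contains their existence results, removes the additional set-theoretic assumption from the uncountable case, and reaches the upper bound. Their later papers compare other notions of bisimilarity [16] and study descriptive complexity for nondeterministic processes [17], where substructures of processes are also used.

Several ingredients come from elsewhere. The link between the Lindenbaum property and countable additivity is taken from [5, 13], and restriction to thick sets is classical [6]. The separation of the two copies of a word of rank $0$ is a form of Sánchez Terraf's counterexample [19], which uses two extensions of Lebesgue measure. Transfinite pruning by outer measure appears in the work of Heifetz and Samet [8], and Lemma 4.1 is close in spirit to their knowledge spaces of arbitrarily high rank [9]. What this paper adds is the identification of Zhou's operator with such a pruning, together with the constructions that control its length.

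Two questions remain. Theorem 5.1 shows that the ordinals $\ell(\Theta)$ are cofinal in $\mathfrak c^+$, but it does not say which ordinals occur. Also, the spaces of Section 4 are only measurable spaces, and we have not determined the range of the Zhou ordinal on nonseparable metrizable spaces.
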